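\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Discrete uniformization by a fixed point argument]
{A fixed point proof of a discrete uniformization theorem for decorated
piecewise Euclidean metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Xu-Zheng's theorem that every discrete
conformal class of decorated piecewise Euclidean metrics on a closed surface with
non-positive Euler number contains a metric of constant discrete Gaussian curvature.
The proof applies Brouwer's fixed point theorem to a cube of radii, and the required
boundary behaviour comes from the triangle inequality. No energy function is used.
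The argument also covers the projective plane.
\end{abstract}

\maketitle

\section{Introduction}

Decorated piecewise Euclidean metrics come from the work of Bobenko-Lutz \cite{BL}.
Let $(S,V)$ be a marked surface, that is, a connected closed surface $S$ together with
a finite set $\emptyset\neq V\subset S$. A decorated piecewise Euclidean metric
(decorated PE metric) $(dist_S,r)$ consists of a flat cone metric $dist_S$ with no cone
points outside $V$, and a vertex-circle of radius $r_i$ about each $i\in V$. As in
\cite{XZ}, the radii are positive and the vertex-circles are separated. Thus any geodesic
arc from $i$ to $j$ is longer than $r_i+r_j$, also when $i=j$. We write $\theta_i$ for
the cone angle at $i$ and $W_i=2\pi-\theta_i$ for the angle defect. The discrete
Gauss-Bonnet formula reads
\begin{equation}\label{Eq: GB}
\sum_{i\in V}W_i=2\pi\chi(S).
\end{equation}

Let $\mathcal{T}=(V,E,F)$ be a geodesic triangulation with edge lengths $l_{ij}$. Loops,
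multiple edges and self-glued faces are allowed, so the indices of an edge $\{ij\}$ or a
face $\{ijk\}$ need not be distinct. A face $\{ijk\}$, laid out in the plane, has a
face-circle, the circle orthogonal to its three vertex-circles. Let $h_{ij}^k$ be the signed
distance from the center $c_{ijk}$ of this circle to the line of $\{ij\}$, counted
positively on the side of the face. The dual length of an edge $\{ij\}$ with adjacent faces
$\{ijk\}$ and $\{ijl\}$ is
\[
l_{ij}^*=h_{ij}^k+h_{ij}^l,
\]
and $\mathcal{T}$ is weighted Delaunay if all dual lengths are non-negative. The triangles
$ijc_{ijk}$ and $ikc_{ijk}$ have total signed area
$\frac12l_{ij}h_{ij}^k+\frac12l_{ik}h_{ik}^j$. Summing over the corners at $i$ gives the
area of the dual cell,
\begin{equation}\label{Eq: area}
A_i=\frac12\sum_{e\ni i}l_e\,l_e^*,
\end{equation}
where $e$ runs over the edges at $i$ and loops are counted twice.

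\begin{definition}[\cite{XZ}, Definition 1.1]
The discrete Gaussian curvature of a decorated PE metric at $i\in V$ is $K_i=W_i/A_i$,
where $A_i$ is computed in a weighted Delaunay triangulation.
\end{definition}

Lemma \ref{Lem: area} below shows that $K_i$ is well-defined. Our purpose is to give a
simple proof of the following theorem of Xu-Zheng.

\begin{theorem}[\cite{XZ}, Theorem 1.5]\label{Thm: main}
Let $(S,V)$ be a marked surface with $\chi(S)\leq0$. Then every decorated PE metric on
$(S,V)$ is discrete conformal equivalent to one whose discrete Gaussian curvature $K$ is
constant.
\end{theorem}

\begin{remark}
The problem of prescribing the angle defect $W$ in a discrete conformal class was solved by
Gu-Luo-Sun-Wu \cite{GLSW} for vertex scalings and by Bobenko-Lutz \cite{BL} for decorated
PE metrics. Kou\v{r}imsk\'{a} \cite{Kourimska} divided $W$ by the area of the Voronoi cell
and obtained metrics of constant curvature by constrained minimization. Xu-Zheng
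\cite{XZ} proved Theorem \ref{Thm: main} by this method, and applied it to the curvatures
$W_i/r_i^\alpha$ in \cite{XZ2}. For $\chi(S)<0$, they minimize an energy built from
volumes of hyperideal tetrahedra. This requires the asymptotics of the face-circles, the
energy and the area along degenerating sequences. For $\chi(S)=0$, they quote the
prescribed angle theorem of \cite{BL}. The proof below treats the two cases together and
needs neither the energy, nor these asymptotics, nor the prescribed angle theorem.
\end{remark}

Our tools are Brouwer's fixed point theorem and Bobenko-Lutz's parameterization of a
discrete conformal class by the radii, which is also the setting of \cite{XZ}. The only
estimate is Lemma \ref{Lem: key}: when the ratio of the smallest radius to the largest
is small, so is the cone angle at the largest circle. The idea of that lemma is not new.
It goes back to the properness argument in \cite{GLSW}, and its ingredients appear in
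\cite{XZ} (Lemma 3.5, Corollary 3.6 and the first assertion of Lemma 3.7). We prove it in
full. Our contribution is the observation that this estimate is already enough for
Theorem \ref{Thm: main}. The truncated map used for this purpose is the standard one from
the theory of variational inequalities \cite{HS}. For an earlier use of Brouwer's theorem
in packing problems, see Schramm \cite{Schramm}.

The rest of the paper has two sections. In Section \ref{Sec: Preliminaries}, we state the
facts taken from \cite{BL} and check that $A_i$ is positive and continuous. In Section
\ref{Sec: proof}, we reduce Theorem \ref{Thm: main} to Lemma \ref{Lem: key} and then prove
that lemma.

\section{Preliminaries on decorated PE metrics}\label{Sec: Preliminaries}

\subsection{Discrete conformal classes}

The inversive distance $I_{ij}$ of an edge $\{ij\}$ is defined by
\begin{equation}\label{Eq: length}
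l_{ij}^2=r_i^2+r_j^2+2I_{ij}r_ir_j.
\end{equation}
The separation condition $l_{ij}>r_i+r_j$ says that $I_{ij}>1$.

\begin{definition}[\cite{BL}, Definition 4.11]\label{Def: DCE}
Two decorated PE metrics on $(S,V)$, each equipped with a weighted Delaunay triangulation,
are discrete conformal equivalent if they are joined by finitely many steps of the
following kinds.
\begin{description}
\item[(i)] Keep the triangulation and its inversive distances, and change the radii so
that the triangulation is weighted Delaunay for the new metric given by \eqref{Eq: length}.
\item[(ii)] Keep the decorated PE metric and pass to another of its weighted Delaunay
triangulations.
\end{description}
\end{definition}

The next theorem contains everything that we take from \cite{BL}. It makes no assertion
about curvature.

\begin{theorem}[\cite{BL}, Section 3 and Propositions 4.3, 4.9]\label{Thm: BL}
\
\begin{description}
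\item[(1)] Every decorated PE metric determines a decomposition of $S$ into convex
Euclidean polygons, its weighted Delaunay tessellation. The weighted Delaunay
triangulations are exactly the triangulations obtained from it by adding diagonals, and
these diagonals have dual length zero.
\item[(2)] A discrete conformal class is parameterized by the radii
$r\in\mathbb{R}^V_{>0}$. There are finitely many triangulations $\mathcal{T}_m$, each with
fixed inversive distances greater than $1$, and relatively closed sets $\mathcal{C}_m$
covering $\mathbb{R}^V_{>0}$, with the following property. For $r\in\mathcal{C}_m$, the
metric with radii $r$ has $\mathcal{T}_m$ as a weighted Delaunay triangulation, with
non-degenerate faces and edge lengths \eqref{Eq: length}.
\end{description}
\end{theorem}

In the language of \cite{BL}, the $\mathcal{T}_m$ are the triangulations refining the
canonical tessellations of the hyperbolic surface $\Sigma$ attached to the class.
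For the finiteness of these tessellations, see also Lutz \cite{Lutz}.

\begin{remark}
The surfaces in \cite{BL} are orientable. For non-orientable $S$, Theorem \ref{Thm: BL}
follows by working on the orientation double cover with radii invariant under the deck
involution $\sigma$. Then $\sigma$ is an isometry of $\Sigma$ and preserves the canonical
tessellation. Having no fixed point, it maps no polygon to itself, so the diagonals can be
chosen invariantly. The invariant $\mathcal{T}_m$ therefore descend to $S$, and their sets
$\mathcal{C}_m$ form a finite closed cover of $\mathbb{R}^V_{>0}$. Since
$\mathbb{R}^V_{>0}$ is connected, any two of its points are joined by a chain of
intersecting sets $\mathcal{C}_m$. This chain gives steps (i) and (ii) on $S$.
\end{remark}

From now on we fix a discrete conformal class and regard $\theta_i$, $W_i$ and $A_i$ as
functions of $r\in\mathbb{R}^V_{>0}$.

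\subsection{The area of the dual cell}

Place a face $\{ijk\}$ in the upper half-plane with $i$ at the origin and $j$ on the
positive real axis, and write $c_{ijk}=(d_{ij},h_{ij}^k)$. The point $c_{ijk}$ has the same
power with respect to the vertex-circles at $i$ and $j$. Together with $l_{ij}>r_i+r_j$,
this gives
\[
d_{ij}=\frac{l_{ij}^2+r_i^2-r_j^2}{2l_{ij}}>r_i.
\]
In particular, $d_{ij}$ is the same for the two faces at $\{ij\}$. Hence, when they are
laid out side by side, the distance between their centers is $|l_{ij}^*|$. Also, the angle
$\alpha_{ij}^k$ between the face-circle and the edge satisfies
$h_{ij}^k=(d_{ij}^2-r_i^2)^{1/2}\cot\alpha_{ij}^k$, so $l_{ij}^*\geq0$ is the same as the
condition $\alpha_{ij}^k+\alpha_{ij}^l\leq\pi$ used in \cite{XZ}.

Let $\theta\in(0,\pi)$ be the angle of the face at $i$. Projecting $c_{ijk}$ onto the side
$\{ik\}$, and then exchanging the roles of $j$ and $k$, we get the formulas of Glickenstein
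\cite{Glickenstein}
\[
d_{ik}=d_{ij}\cos\theta+h_{ij}^k\sin\theta,\qquad
d_{ij}=d_{ik}\cos\theta+h_{ik}^j\sin\theta.
\]
Adding them yields
\begin{equation}\label{Eq: corner}
h_{ij}^k+h_{ik}^j=(d_{ij}+d_{ik})\tan\frac{\theta}{2}>0.
\end{equation}

\begin{lemma}\label{Lem: area}
The area $A_i$ is positive and is the same for all weighted Delaunay triangulations.
The functions $A_i$ and $W_i$ are continuous on $\mathbb{R}^V_{>0}$.
\end{lemma}

\begin{proof}
Summing \eqref{Eq: corner} over the corners at $i$ gives $\sum_{e\ni i}l_e^*>0$. Since
every $l_e^*\geq0$, formula \eqref{Eq: area} shows that $A_i>0$.

The independence is seen as in \cite{XZ}. By Theorem \ref{Thm: BL} (1), the added diagonals
have dual length zero. So they contribute nothing to \eqref{Eq: area}, and all triangles in
one polygon of the tessellation have the same center. This center is the unique point of
equal power with respect to all vertex-circles of the polygon. Hence the remaining terms of
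\eqref{Eq: area} do not depend on the diagonals.

On each $\mathcal{C}_m$, the lengths, the angles and the $h_{ij}^k$ are continuous in $r$
by \eqref{Eq: length}, the cosine law and the formulas above. Thus $A_i$ and $W_i$ are
continuous on each member of a finite closed cover of $\mathbb{R}^V_{>0}$, and so they are
continuous.
\end{proof}

\section{The proof of Theorem \ref{Thm: main}}\label{Sec: proof}

\subsection{Reduction to Lemma \ref{Lem: key}}

We first deduce Theorem \ref{Thm: main} from the following lemma, which holds for any
Euler number.

\begin{lemma}\label{Lem: key}
For every $\eta>0$ there is $\varepsilon\in(0,1)$ with the following property.
If $r\in(0,1]^V$ has $r_i=1$ and $r_j\leq\varepsilon$ for some $i,j\in V$, then
$\theta_i(r)<\eta$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Thm: main}]
Set
\begin{equation}\label{Eq: X}
X_i(r)=W_i(r)-2\pi\chi(S)\,\frac{A_i(r)}{\sum_{k\in V}A_k(r)},\qquad i\in V.
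\end{equation}
At a zero of $X$, we have $K_i=2\pi\chi(S)/\sum_kA_k$ for all $i$, so it suffices to find
a zero. By Lemma \ref{Lem: area}, formula \eqref{Eq: GB} and $\chi(S)\leq0$, the map $X$ is
continuous and satisfies
\[
\sum_{i\in V}X_i=0,\qquad X_i\geq W_i.
\]
Take $\varepsilon$ from Lemma \ref{Lem: key} with $\eta=2\pi$, and define a continuous map
$f$ of the cube $[\varepsilon,1]^V$ to itself by
\[
f_i(r)=\min\big\{1,\ \max\{\varepsilon,\ r_i-X_i(r)\}\big\}.
\]
By Brouwer's theorem, $f$ has a fixed point $r$. Suppose $X(r)\neq0$. Since the components
sum to zero, there are $i,j\in V$ with $X_i(r)<0<X_j(r)$. Then $r_i=1$, for otherwise
$f_i(r)>r_i$. Likewise $r_j=\varepsilon$, for otherwise $f_j(r)<r_j$. Lemma \ref{Lem: key}
now gives
\[
X_i(r)\geq W_i(r)=2\pi-\theta_i(r)>0,
\]
a contradiction. Hence $X(r)=0$.
\end{proof}

\subsection{Proof of Lemma \ref{Lem: key}}

Suppose the lemma fails for some $\eta$. There are finitely many vertices and finitely many
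sets $\mathcal{C}_m$, and $[0,1]^V$ is compact. So we can find vertices $i,j$, an index $m$
and a sequence $r^n\in\mathcal{C}_m$ such that
\[
r^n\rightarrow\rho\in[0,1]^V,\qquad \rho_i=1,\qquad \rho_j=0,\qquad
\theta_i(r^n)\geq\eta.
\]
The edge lengths of $\mathcal{T}_m$ converge to the numbers $l_{ab}(\rho)$ given by
\eqref{Eq: length}, and these satisfy the non-strict triangle inequalities.

Call an edge \emph{large} if $\rho$ is positive at both of its ends. If a face $\{abc\}$
has a large side $\{ab\}$, then $\rho_c>0$. Indeed, $\rho_c=0$ and $I_{ab}>1$ would give
\[
l_{ab}(\rho)>\rho_a+\rho_b=l_{ac}(\rho)+l_{bc}(\rho).
\]
So a face with one large side has three large sides. As $S$ is connected, any two faces are
joined by a chain of faces in which consecutive members share an edge. Hence either all
edges are large or none is. The edges at $j$ are not large, so no edge is large.

Now consider a corner at $i$, in a face $\{iab\}$. Since $\rho_i=1$ and no edge is large,
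$\rho_a=\rho_b=0$. Thus the two sides at this corner have lengths tending to $1$, and the
opposite side has length tending to $0$. By the cosine law, the angle at this corner tends
to $0$. Summing over the finitely many corners at $i$ gives $\theta_i(r^n)\rightarrow0$,
which contradicts $\theta_i(r^n)\geq\eta$.
\qed

\begin{remark}
The same proof prescribes the curvature. Let $\chi(S)<0$, and let
$\overline{K}:V\rightarrow(-\infty,0]$ be not identically zero. Replace each $A_k$ in
\eqref{Eq: X} by $|\overline{K}_k|A_k$. A zero of $X$ then has $K=c\overline{K}$ for some
$c>0$, and multiplying all lengths and radii by $\sqrt{c}$ gives $K=\overline{K}$.
\end{remark}

\begin{remark}
The case $\chi(S)>0$ is left open in \cite{XZ} (Remark 3.14). Our proof extends to the
projective plane, where $\chi(S)=1$. Take $\eta=\pi$ in Lemma \ref{Lem: key}. After
decreasing $\varepsilon$, we may add to its conclusion that no $\mathcal{T}_m$ with
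$r\in\mathcal{C}_m$ has a loop at $i$, because such a loop would be a large edge in the
argument above. Each term of $A_i$ in \eqref{Eq: area} then also occurs in $A_k$ for the
other end $k\neq i$ of its edge. All terms are non-negative, so
$A_i\leq\frac12\sum_kA_k$. Hence $X_i\geq W_i-\pi=\pi-\theta_i>0$, which is the
contradiction needed at the fixed point. We make no claim for the sphere.
\end{remark}

\end{document}
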